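\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bR}{\mathbf{R}}

\title{Cover's Relay Problem for General Alphabets\\ and Any Number of Relays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Several relays observe a transmitted codeword through independent copies of a memoryless channel and report to a destination over noiseless links. For one relay assisting a direct observation, Cover asked how fast the link must be in order to achieve the capacity of full cooperation. The answer is known for finite alphabets and for the Gaussian channel. We give the answer for any number of relays and for every channel on standard Borel alphabets, with or without an input cost, whose full-cooperation capacity is finite and attained. The link rates must lie in the Slepian--Wolf region of the minimal sufficient statistics of the observations. If these statistics have infinite entropy, then every finite link causes a loss.

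In particular, the critical rate is infinite for additive noise with a positive, locally absolutely continuous density, under mild integrability conditions. For a class of smooth noise laws we show that a link of rate $R$ loses $e^{-2R+o(R)}$ nats. The converse modifies the joint law of the observations in a way that the destination cannot detect. This bounds the loss from below by an explicit function of the cross-ratios of the optimal output density.
\end{abstract}

\section{Introduction}

A relay with an unlimited link can forward everything it observes. Cover \cite{Cov87} asked for the smallest link rate that is equally useful, when the observations of the relay and the destination are conditionally independent and identically distributed given the input. The difficulty lies in the converse. The relay knows the codebook, so it might be able to forward the useful part of its observation without describing the noise.

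We study this question in a network with several relays, of the kind considered in \cite{SSSK08}. Fix a channel $x\mapsto W_x$ between standard Borel spaces $\mathcal X$ and $\mathcal Z$, a measurable cost $c:\mathcal X\to[0,\infty)$, a budget $\Gamma$, and an integer $m\ge2$.

\begin{defn}
A code of length $n$ maps a uniform message to a codeword $X^n$ with $\sum_i c(X_i)\le n\Gamma$. Relay $j\in[m]$ observes the output $Z_j^n$ of its own independent copy of the memoryless channel $W$ and sends a function $J_j$ of $Z_j^n$. The destination decodes from $J_1,\dots,J_m$.

Let $\bR\in[0,\infty]^m$ and $F=\{j:R_j<\infty\}$. For $j\in F$ we require $J_j$ to take at most $e^{nR_j+o(n)}$ values, and for $j\notin F$ we set $J_j=Z_j^n$. The capacity $C(\bR)$ is the largest rate achievable with vanishing average error probability.
\end{defn}

By data processing, $C(\bR)$ is at most the full-cooperation capacity
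\begin{equation}\label{eq:Cstar}
C^*=\sup\{I(X;Z_1,\dots,Z_m):\ \E[c(X)]\le\Gamma\}.
\end{equation}
\emph{We assume throughout that $C^*$ is finite and is attained by some input law $P^*$.} Cover's problem is the case $m=2$, $R_1=\infty$, and asks for
\[
R_{\rm crit}=\inf\{R:\ C(\infty,R)=C^*\}.
\]

Zhang \cite{Zha88} showed that the cut-set bound does not give the answer. Wu, Barnes and \"Ozg\"ur \cite{WBO19} used isoperimetry on the sphere to prove that $R_{\rm crit}=\infty$ for the power-constrained Gaussian channel, and they treated the binary symmetric channel in \cite{BWO17}. Bai, Wu and \"Ozg\"ur \cite{BWO23} derived the Gaussian result from a transportation inequality. Liu \cite{Liu22} determined $R_{\rm crit}$ for all finite alphabets by a minoration argument based on mixed volumes. El Gamal, Gohari and Nair \cite{EGN22} strengthened the cut-set bound, improved the Gaussian estimates, and found the critical rate for finite, possibly asymmetric, channels under a rank condition.

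To our knowledge the problem has remained open for general alphabets, including non-Gaussian additive noise and the Poisson channel. We also know of no characterization for several rate-limited relays, even on finite alphabets.

\subsection{Overview of results}

Let $X\sim P^*$, let $Z$ be one output of $W$, and define
\begin{equation}\label{eq:T}
T(z)=\PP[X\in\cdot\mid Z=z],\qquad T_j=T(Z_j).
\end{equation}
Thus $T$ is the minimal sufficient statistic of one observation. Our main result, Theorem~\ref{thm:main}, states that if $H(T)<\infty$, then
\begin{equation}\label{eq:SW}
C(\bR)=C^*\quad\Longleftrightarrow\quad \sum_{j\in S}R_j\ge H(T_S\mid T_{S^c})\ \text{ for all } S\subseteq F .
\end{equation}
If $H(T)=\infty$, then $C(\bR)<C^*$ as soon as one link is finite. In Cover's setting, therefore, $R_{\rm crit}=H(T_2\mid T_1)$ in the first case and $R_{\rm crit}=\infty$ in the second. This contains the critical rates found in \cite{WBO19,BWO17,Liu22}. It requires no positivity, continuity or rank condition, and $P^*$ need not be unique.

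The main tool is Theorem~\ref{thm:recouple}. The destination sees the relay's message but not its observation, so we may change the dependence between the observations conditionally on the codeword and that message. A suitable change lowers the information available to a cooperating receiver, unless the optimal output density factorizes on the set of observations that remain possible. Factorization in turn forces $T$ to be constant on that set.

For additive noise we show that $H(T)=\infty$ under weak regularity (Corollary~\ref{cor:additive}). We also allow different noise laws at the relay and the destination (Theorem~\ref{thm:unequal}). Finally, for a class of smooth densities that includes the Gaussian, logistic and Cauchy laws, Theorem~\ref{thm:gap} gives the exact exponent
\[
C^*-C(\infty,R)=e^{-2R+o(R)},\qquad R\to\infty .
\]

\subsection{Organization and notation}

Section~\ref{sec:prop} collects properties of $T$ and gives examples. Section~\ref{sec:recouple} proves the converse bound, and Section~\ref{sec:general} deduces \eqref{eq:SW}. Sections~\ref{sec:additive} and~\ref{sec:gap} treat additive noise.

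\paragraph{Notation.} Logarithms are natural. For $S\subseteq[m]$ we write $Z_S=(Z_j)_{j\in S}$ and $S^c=[m]\setminus S$. The joint law of the outputs under $P^*$ is $Q$, and the law of one output of $W$ is $\beta$. A \emph{quantizer} $\tau$ is a finite-valued measurable function of $T$. We regard it as a function on $\mathcal Z$ and write $\tau_j=\tau(Z_j)$. We define $H(T)=\sup_\tau H(\tau)$ under $\beta$. If $H(T)<\infty$, then the law of $T$ has no diffuse part, and we label its atoms by positive integers.

\section{Properties of the sufficient statistic and examples}\label{sec:prop}

The following facts are standard, and they include the direct part of \eqref{eq:SW}.

\begin{prop}\label{prop:basic}
\leavevmode
\begin{enumerate}
\item Every input law with $\E[c(X)]\le\Gamma$ satisfies
\begin{equation}\label{eq:saddle}
\E\big[D(W_X^{\otimes m}\|Q)\big]=I(X;Z_{[m]})+D(P_{Z_{[m]}}\|Q)\le C^*.
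\end{equation}
\item Under $P^*$ we have $I(X;T_{[m]})=C^*$, and $H(\tau_S\mid Z_{S^c})=H(\tau_S\mid T_{S^c})$ for every quantizer $\tau$.
\item If $H(T)<\infty$ and the inequalities in \eqref{eq:SW} hold, then $C(\bR)=C^*$.
\end{enumerate}
\end{prop}

\begin{proof}
Part 1 is the saddle-point property of the capacity-achieving output law \cite{Kem74}. It holds for any channel and any convex set of inputs with finite capacity.

By \eqref{eq:T}, $X$ and $Z_j$ are independent given $T_j$. The observations are also independent given $X$. Hence the law of $Z_{S^c}$ given $(X,Z_S,T_{S^c})$ depends only on $T_{S^c}$, which proves part 2.

For part 3, fix $\epsilon>0$ and take $\tau=\min(T,k)$. For large $k$,
\[
I(X;\tau_{[m]})>C^*-\epsilon,\qquad \sum_{j\in S}(R_j+\epsilon)>H(\tau_S\mid\tau_{S^c})\quad(\emptyset\ne S\subseteq F).
\]
Unless $c(X)\le\Gamma$ almost surely, there is a letter of cost below $\Gamma$. In that case we mix a little of this letter into $P^*$, which keeps the displayed inequalities and makes the cost constraint strict.

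Draw the codebook i.i.d.\ from this law. Averaged over the codebook, the quantized observations form a finite memoryless source. By Slepian--Wolf coding \cite{SW73,Cov75} at rates $R_j+\epsilon$, the destination recovers all of them. It can then decode at rate $C^*-\epsilon$. A vanishing fraction of the codewords violates the cost constraint, and we replace these by an admissible word. Letting $\epsilon\to0$ slowly with $n$ completes the proof.
\end{proof}

We illustrate \eqref{eq:SW} with two examples.

\begin{enumerate}
\item \emph{Binary symmetric channel.} For crossover probability $p\ne\frac12$, the statistic $T$ is equivalent to $Z$. Let $h_b$ be the binary entropy function and $\bar p=2p(1-p)$. Two relays without a direct link achieve $C^*$ exactly when
\[
R_1,R_2\ge h_b(\bar p),\qquad R_1+R_2\ge\log2+h_b(\bar p).
\]
\item \emph{Poisson channel.} Let $X\in[0,A]$ and $Z\sim{\rm Poisson}(X+\lambda)$, with $A,\lambda>0$. The posterior $T(z)$ is proportional to $(x+\lambda)^ze^{-x}P^*(dx)$. Since $P^*$ is not a point mass, $T$ is injective. Hence $R_{\rm crit}=H(Z_2\mid Z_1)$, which is the rate needed to convey the photon counts losslessly.
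\end{enumerate}

\section{A converse bound by recoupling}\label{sec:recouple}

In this section there are two conditionally independent observations, $Y\sim V_X$ at the destination and $Z\sim W_X$ at the relay. The channels $V$ and $W$ may differ. The symbols $C^*$, $P^*$, $Q$, $\beta$ and $T$ refer to this pair, and \eqref{eq:saddle} holds with $V_X\otimes W_X$ in place of $W_X^{\otimes m}$.

Let $q(y,z)$ be a finite-valued density of $Q$ with respect to a product of $\sigma$-finite measures. One exists because $I(Y;Z)\le I(X;Z)<\infty$. For two pairs $(y,z)$ and $(y',z')$, put
\begin{equation}\label{eq:L}
a=q(y,z)q(y',z'),\qquad b=q(y,z')q(y',z),\qquad L=\log\frac{a+b}{2\sqrt{ab}},
\end{equation}
with $L=\infty$ if $ab=0$. Then $L\ge0$, with equality exactly when $a=b>0$.

Consider a random codeword $X^n$ and a finite-valued function $J$ of $Z^n$. Let $K$ be uniform on $[n]$ and independent of everything else, and set
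\[
(X,Y,Z)=(X_K,Y_K,Z_K),\qquad U=(K,X^n,J,Z^{K-1}),\qquad \mu=V_X,\qquad \nu=P_{Z|U}.
\]
Here $\mu$ and $\nu$ are random probability measures, and the law of $(Y,Z)$ given $U$ is $\mu\otimes\nu$. Let $(Y',Z')$ be a conditionally independent copy of $(Y,Z)$ given $U$.

\begin{thm}\label{thm:recouple}
Suppose that $I(X^n;Y^n,J)\ge n(C^*-\delta)$, and let $\rho=\frac1nH(J\mid X^n)$. Then
\begin{align}
D(P_{YZ}\|Q)&\le\delta,\label{eq:a}\\
\E[D(\nu\|W_X)]=I(U;Z\mid X)&=\rho,\label{eq:b}\\
\E[D(\mu\otimes\nu\|Q)]&\le C^*+\rho,\label{eq:c}\\
\E[L(Y,Z,Y',Z')]&\le2\delta.\label{eq:d}
\end{align}
\end{thm}

The essential claim is \eqref{eq:d}. It rests on the following coupling.

\begin{lem}\label{lem:swap}
Let $\mu,\nu$ be probability measures with $D(\mu\otimes\nu\|Q)<\infty$, and let $M=(\mu\otimes\nu)^{\otimes2}$. There is a coupling $\pi$ of $\mu$ and $\nu$, depending measurably on them, such that
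\[
D(\pi\|Q)\le D(\mu\otimes\nu\|Q)-\frac12\int L\,dM .
\]
\end{lem}

\begin{proof}
Both $a$ and $b$ are positive $M$-almost everywhere. Define
\[
d\widetilde M=\frac{2a}{a+b}\,dM .
\]
Each of the exchanges $y\leftrightarrow y'$ and $z\leftrightarrow z'$ preserves $M$ and interchanges $a$ with $b$. Consequently, a nonnegative function that is invariant under either exchange has the same integral under $\widetilde M$ and $M$. In particular, $\widetilde M$ is a probability measure, and its $(y,z)$-marginal $\pi$ is a coupling of $\mu$ and $\nu$. Making both exchanges shows that its $(y',z')$-marginal is also $\pi$.

Let $w$ be the density of $M$ with respect to the product reference measure. It is invariant under both exchanges, and hence so is $d\widetilde M/dQ^{\otimes2}=2w/(a+b)$. Therefore
\begin{align*}
D(\widetilde M\|Q^{\otimes2})
&=\int\log\frac{2w}{a+b}\,dM
=\int\Big(\frac12\log\frac wa+\frac12\log\frac wb-L\Big)dM\\
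&=2D(\mu\otimes\nu\|Q)-\int L\,dM .
\end{align*}
In the last step, $\log(w/a)$ and $\log(w/b)$ are both integrable with integral $2D(\mu\otimes\nu\|Q)$. Divergence from a product measure is superadditive, so the left-hand side is at least $2D(\pi\|Q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:recouple}]
The law of $X$ satisfies the cost constraint, and
\[
I(X;Y,Z)\ge\tfrac1nI(X^n;Y^n,Z^n)\ge C^*-\delta .
\]
Thus \eqref{eq:saddle} gives \eqref{eq:a}. Since the $Z_i$ are independent given $X^n$,
\[
n\,\E[D(\nu\|W_X)]=\sum_{i=1}^nI(Z_i;J,Z^{i-1}\mid X^n)=I(Z^n;J\mid X^n)=n\rho,
\]
which is \eqref{eq:b}.

Write $\nu_i(\cdot\mid X^n,J,Z^{i-1})$ for the conditional law of $Z_i$. Given $(X^n,J,Y^{i-1},Z^{i-1})$, the pair $(Y_i,Z_i)$ has law $V_{X_i}\otimes\nu_i$. By the chain rule,
\begin{align}
n\,\E[D(\mu\otimes\nu\|Q)]
&=\E\big[D(P_{Y^nZ^n|X^n,J}\|Q^{\otimes n})\big]\nonumber\\
&=\E\big[D(P_{Y^nZ^n|X^n}\|Q^{\otimes n})\big]+H(J\mid X^n).\label{eq:chain}
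\end{align}
The second equality uses that $J$ is a function of $Z^n$. The first term of \eqref{eq:chain} is at most $nC^*$ by \eqref{eq:saddle}, and \eqref{eq:c} follows.

We now keep $(X^n,J)$ and generate new observations one letter at a time. Given the past, draw $(\tilde Y_i,\tilde Z_i)$ from the coupling that Lemma~\ref{lem:swap} assigns to
\[
V_{X_i}\quad\text{and}\quad\nu_i(\cdot\mid X^n,J,\tilde Z^{i-1}).
\]
By induction on $i$, the triple $(X^n,J,\tilde Z^i)$ has the same law as $(X^n,J,Z^i)$. So the lemma applies almost surely, by \eqref{eq:c}, and $J$ is almost surely a function of $\tilde Z^n$. Moreover, $\tilde Y_i$ has conditional law $V_{X_i}$ whatever the past. Hence $(X^n,J,\tilde Y^n)$ has the same law as $(X^n,J,Y^n)$.

Repeating the computation \eqref{eq:chain} for the new observations gives
\begin{align*}
n\,\E[D(\pi\|Q)]
&=\E\big[D(P_{\tilde Y^n\tilde Z^n|X^n}\|Q^{\otimes n})\big]+n\rho\\
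&\ge I(X^n;\tilde Y^n,\tilde Z^n)+n\rho\\
&\ge I(X^n;\tilde Y^n,J)+n\rho\ \ge\ n(C^*-\delta+\rho).
\end{align*}
Comparing this with \eqref{eq:c} and using Lemma~\ref{lem:swap}, we obtain \eqref{eq:d}.
\end{proof}

\begin{remark}
Changing a joint law on which the capacity does not depend is Sato's device \cite{Sat78}. Couplings of the two observation blocks, conditioned on the relay's message, were applied to Cover's problem in \cite{BWO23,Liu22}, where they are analyzed by Gaussian transportation and by minoration. The letter-by-letter construction follows Marton \cite{Mar86}, and the weight $a/(a+b)$ is Barker's acceptance rule \cite{Bar65}. The advantage of \eqref{eq:d} for general alphabets is that its integrand is nonnegative, so we never need to bound $\log q$.
\end{remark}

\section{Critical rates for general channels}\label{sec:general}

\begin{thm}\label{thm:main}
Let $m\ge2$, and suppose that \eqref{eq:Cstar} is finite and attained. If $H(T)<\infty$, then \eqref{eq:SW} holds. If $H(T)=\infty$ and $F\ne\emptyset$, then $C(\bR)<C^*$.
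\end{thm}

We need two lemmas. The first passes to the limit $\delta\to0$ in the setting of Section~\ref{sec:recouple}. Every standard Borel space is Borel isomorphic to a compact metric space, so we may take the output alphabets to be compact metric. The spaces of probability measures on them are then weakly compact. No continuity of $q$ or $T$ is assumed.

\begin{lem}\label{lem:limit}
Consider a sequence of instances of Theorem~\ref{thm:recouple} with $\delta_n\to0$ and $\rho_n\le\bar\rho<\infty$. Suppose that $(\mu_n,\nu_n)$ converges in law to $(\mu,\nu)$.
\begin{enumerate}
\item Almost surely, $\nu\ll\beta$ and $a=b$ holds $(\mu\otimes\nu)^{\otimes2}$-almost everywhere.
\item If, almost surely, $T$ is $\nu$-almost everywhere constant, then $H(\tau(Z)\mid U)\to0$ along the sequence for every quantizer $\tau$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:c} and data processing, $\E[D(\nu_n\|\beta)]\le C^*+\bar\rho$. Divergence is nonnegative and weakly lower semicontinuous, so the same bound holds for $\nu$. Hence $\nu\ll\beta$ almost surely.

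Let $M_n=\E[(\mu_n\otimes\nu_n)^{\otimes2}]$ be the law of $(Y,Z,Y',Z')$. It converges weakly to $M_\infty=\E[(\mu\otimes\nu)^{\otimes2}]$. By convexity and \eqref{eq:c},
\[
D(M_n\|Q^{\otimes2})\le2(C^*+\bar\rho).
\]
The densities $dM_n/dQ^{\otimes2}$ are therefore uniformly integrable. By the Dunford--Pettis theorem they are relatively weakly compact in $L^1(Q^{\otimes2})$, and every limit point must be a density of $M_\infty$. It follows that
\begin{equation}\label{eq:setwise}
M_n(B)\to M_\infty(B)\quad\text{for every Borel set }B.
\end{equation}
By \eqref{eq:d}, $M_n(L>\epsilon)\le2\delta_n/\epsilon$ for every $\epsilon>0$. Thus $L=0$ holds $M_\infty$-almost everywhere, which proves part 1.

Under the hypothesis of part 2, the set $\{\tau(z)\ne\tau(z')\}$ is $M_\infty$-null. So $\PP[\tau(Z)\ne\tau(Z')]\to0$ by \eqref{eq:setwise}. Since $Z$ and $Z'$ are independent given $U$, Fano's inequality yields
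\[
H(\tau(Z)\mid U)\le H(\tau(Z)\mid\tau(Z'))\to0.\qedhere
\]
\end{proof}

For the second lemma we return to $m$ copies of $W$. Single out one observation $z$, and let $y\in\mathcal Z^{m-1}$ collect the others. Since $C^*<\infty$, we have $W_x\ll\beta$ for $P^*$-almost every $x$. We may therefore take $q=dQ/d\beta^{\otimes m}$.

\begin{lem}\label{lem:rankone}
Let $\nu\ll\beta$ be a probability measure such that $a=b$ holds $\nu^{\otimes2m}$-almost everywhere. Then $T$ is $\nu$-almost everywhere constant.
\end{lem}

\begin{proof}
Let $G=\{d\nu/d\beta>0\}$. Then $\beta(G)>0$, and $a=b$ holds $\beta^{\otimes2m}$-almost everywhere on $G^{2m}$. Fix a Borel set $A\subseteq G$. With $X\sim P^*$, put $\xi=W_X(A)$ and $\zeta=W_X(G)$. Integrating $a=b$ over
\[
y\in A\times G^{m-2},\qquad z\in A,\qquad y'\in G^{m-1},\qquad z'\in G
\]
gives
\[
\E[\xi^2\zeta^{m-2}]\;\E[\zeta^m]=\big(\E[\xi\zeta^{m-1}]\big)^2 .
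\]
This is equality in the Cauchy--Schwarz inequality. Since $0\le\xi\le\zeta$, it forces $\xi$ to be a constant multiple of $\zeta$ almost surely. Taking expectations identifies the constant as $\beta(A)/\beta(G)$. Hence, for every Borel $B\subseteq\mathcal X$,
\[
\PP[X\in B,\ Z\in A]=\beta(A)\,\PP[X\in B\mid Z\in G].
\]
As $A\subseteq G$ is arbitrary, $T(z)(B)=\PP[X\in B\mid Z\in G]$ for $\beta$-almost every $z\in G$. Applying this to a countable algebra that generates the Borel sets of $\mathcal X$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The direct part is in Proposition~\ref{prop:basic}. For the converse, suppose that $C(\bR)=C^*$. By Fano's inequality there are codes with
\[
I(X^n;J_{[m]})\ge n(C^*-\delta_n),\qquad\delta_n\to0.
\]
Let $(X,Z_{[m]})$ denote the letters at a uniformly random time. Information quantities refer to this code-induced law unless they carry the subscript $Q$. Fix a quantizer $\tau$.

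We first consider a single relay $j\in F$. Give the destination all the other observations, and apply Theorem~\ref{thm:recouple} with $V_x=W_x^{\otimes(m-1)}$ and $J=J_j$. Here $\rho_n\le R_j+o(1)$. Pass to a subsequence, common to all $j\in F$, along which $(W_X,\nu_n)$ converges in law to a pair $(\omega,\nu)$. Then $\mu_n$ converges jointly to $\omega^{\otimes(m-1)}$.

By \eqref{eq:b} and joint lower semicontinuity, $\E[D(\nu\|\omega)]\le R_j$. In particular $\nu\ll\omega$ almost surely. Part 1 of Lemma~\ref{lem:limit} now shows that $a=b$ holds $\nu^{\otimes2m}$-almost everywhere. By Lemma~\ref{lem:rankone}, part 2 of Lemma~\ref{lem:limit} applies. Using \eqref{eq:b} again, we obtain
\begin{equation}\label{eq:noise}
\frac1nH(J_j\mid X^n)\ge I(U;\tau_j\mid X)=H(\tau_j\mid X)-H(\tau_j\mid U)=H(\tau_j\mid X)-o(1).
\end{equation}

Next, fix $S\subseteq F$. The observation blocks are independent given $X^n$, so
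\begin{equation}\label{eq:split}
n\sum_{j\in S}R_j+o(n)\ge H(J_S\mid Z_{S^c}^n)=I(X^n;J_S\mid Z_{S^c}^n)+\sum_{j\in S}H(J_j\mid X^n).
\end{equation}
Since $C^*\ge I(X;Z_{[m]})$, the first term satisfies
\begin{align*}
\tfrac1nI(X^n;J_S\mid Z^n_{S^c})&\ge C^*-\delta_n-I(X;Z_{S^c})\\
&\ge I(X;Z_S\mid Z_{S^c})-\delta_n\ \ge\ I(X;\tau_S\mid Z_{S^c})-\delta_n .
\end{align*}
Substituting this and \eqref{eq:noise} into \eqref{eq:split} gives
\[
\sum_{j\in S}R_j\ge H(\tau_S\mid Z_{S^c})-o(1).
\]

By \eqref{eq:a}, $D(P_{Z_{[m]}}\|Q)\le\delta_n$. The chain rule and data processing then give
\[
H(\tau_S\mid Z_{S^c})\ge\E\big[-\log Q(\tau_S\mid Z_{S^c})\big]-\delta_n .
\]
The integrand is nonnegative and does not depend on $n$, and $P_{Z_{[m]}}\to Q$ in total variation. Truncating the integrand, letting $n\to\infty$, and then removing the truncation, we conclude that
\begin{equation}\label{eq:final}
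\sum_{j\in S}R_j\ge H_Q(\tau_S\mid Z_{S^c})=H_Q(\tau_S\mid T_{S^c}).
\end{equation}

If $H(T)<\infty$, taking $\tau=\min(T,k)$ and $k\to\infty$ gives the inequalities in \eqref{eq:SW}. In general, \eqref{eq:final} with $S=\{j\}$ gives
\[
R_j\ge H_Q(\tau_j)-I_Q(Z_j;Z_{S^c})\ge H_Q(\tau_j)-C^*
\]
for every quantizer. If $H(T)=\infty$, this contradicts $j\in F$.
\end{proof}

\section{Critical rates for additive noise}\label{sec:additive}

From now on $Z=X+N$ is real-valued, and the noise $N$ has density $p$. The input constraint is $|X|\le A$ or $\E|X|^r\le\Gamma$, with $A,r,\Gamma>0$. We call the noise \emph{admissible} if
\[
p>0\text{ everywhere},\qquad \E\log(1+|N|)<\infty,\qquad h(N)>-\infty .
\]

\begin{cor}\label{cor:additive}
If the noise is admissible and $p$ is locally absolutely continuous, then $C(\bR)<C^*$ whenever some $R_j$ is finite. In particular, $R_{\rm crit}=\infty$.
\end{cor}

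\begin{proof}
We first check that $C^*$ is finite and attained. Let $\gamma$ be the standard Cauchy law. Then
\[
I(X;Z_{[m]})=m\,\E\log\big(\pi(1+Z^2)\big)-D(P_{Z_{[m]}}\|\gamma^{\otimes m})-m\,h(N).
\]
The feasible input laws form a weakly compact set. The function $x\mapsto\E\log(1+(x+N)^2)$ is continuous and grows at most logarithmically, so the first term is bounded and continuous on this set. The divergence is lower semicontinuous. Hence the supremum is finite and attained. It is positive, so $P^*$ is not a point mass.

Suppose that $H(T)<\infty$. Since $\beta$ is equivalent to Lebesgue measure, countably many level sets of $T$ cover the line up to a null set. By sufficiency, for $P^*$-almost every $x$ the density $dW_x/d\beta$ is almost everywhere constant on each of these sets. Choose two such points $x\ne x'$. Then
\[
f(z)=\frac{p(z-x)}{p(z-x')}
\]
takes only countably many values outside a null set.

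The function $f$ is locally absolutely continuous, and its derivative vanishes almost everywhere on each of its level sets. So $f$ is constant, and integration shows that the constant is $1$. Then $p$ is periodic, which is impossible. Thus $H(T)=\infty$, and Theorem~\ref{thm:main} applies.
\end{proof}

The corollary covers Laplace, logistic and Student noise, as well as the amplitude-constrained Gaussian channel. When the two noise laws differ, deconvolution can replace Lemma~\ref{lem:rankone}.

\begin{thm}\label{thm:unequal}
Let the destination observe $Y=X+N_0$ and a single relay observe $Z=X+N$, where the noises are independent and admissible. Suppose that $p$ is locally absolutely continuous and that the characteristic function of $N_0$ is nonzero on a dense set. Then for every finite link rate the capacity is strictly smaller than $C^*=\max I(X;Y,Z)$.
\end{thm}

\begin{proof}
The proof of Corollary~\ref{cor:additive} shows again that the maximum is attained and that $H(T)=\infty$. Suppose that a finite link rate $R$ achieves $C^*$. Embed the output alphabets in $[-\infty,\infty]$, and take a subsequential limit $(\mu,\nu)$ as in Lemma~\ref{lem:limit}.

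The inputs are tight, and each set $\{V_x:|x|\le B\}$ is weakly closed. By the portmanteau theorem, $\mu$ is almost surely a translate of the law of $N_0$. It is therefore equivalent to Lebesgue measure.

Let $p_0$ and $p_\beta$ be the densities of $N_0$ and $\beta$. The Lebesgue density of $Q$ is
\[
q(y,z)=p_\beta(z)\,\big(T(z)*p_0\big)(y).
\]
Integrating $a=b$ over $y'$ shows that $T(z)*p_0=T(z')*p_0$ for $\nu^{\otimes2}$-almost every $(z,z')$. The characteristic functions of $T(z)$ and $T(z')$ then agree on a dense set, so $T(z)=T(z')$.

Part 2 of Lemma~\ref{lem:limit} now gives \eqref{eq:noise}. Since $H(\tau\mid X)\ge H(\tau)-C^*$, it follows from \eqref{eq:a} that $R\ge H_Q(\tau)-C^*$ for every quantizer. This contradicts $H(T)=\infty$.
\end{proof}

\section{Gap to capacity for smooth additive noise}\label{sec:gap}

We return to Cover's symmetric setting and estimate the gap $g(R)=C^*-C(\infty,R)$.

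\begin{thm}\label{thm:gap}
Let the noise be admissible, with $p$ continuously differentiable and $p,p'$ bounded. Suppose that the score $s=p'/p$ satisfies $\E[s(N)^2]<\infty$, and that for each $u\ne0$ we have $s(z+u)\ne s(z)$ for almost every $z$. Then
\[
\lim_{R\to\infty}\frac1R\log\frac1{g(R)}=2 .
\]
\end{thm}

The last condition holds if $\log p$ is strictly concave. It also holds if $p$ is real-analytic, because a probability density cannot have a periodic score.

\begin{proof}
\emph{Upper bound on $g$.} Compress-and-forward \cite{CEG79} achieves $I(X;Y,\hat Z)$ whenever $\hat Z$ is generated from $Z$ and $I(Z;\hat Z\mid Y)<R$. Take $X\sim P^*$ and $\hat Z=Z+\sigma G$, where $G$ is an independent standard Gaussian and $0<\sigma\le1$. Then
\[
I(Z;\hat Z\mid Y)\le h(Z+G)-h(G)+\log(1/\sigma).
\]
Since $h(Y,\hat Z)\ge h(Y,Z)$,
\[
C^*-I(X;Y,\hat Z)\le h(N+\sigma G)-h(N)=I(G;N+\sigma G)\le\frac{\sigma^2}2\E[s(N)^2].
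\]
The last step is the Gaussian logarithmic Sobolev inequality \cite{Gro75}, applied to the law of $G$ given $N+\sigma G$. Taking $\sigma$ to be a suitable multiple of $e^{-R}$ gives $g(R)=O(e^{-2R})$.

\emph{Lower bound on $g$.} We use the Lebesgue density $q(y,z)=\int p(y-x)p(z-x)\,P^*(dx)$. By dominated convergence, $\kappa=\partial_y\partial_z\log q$ exists and is continuous. Its diagonal value $\kappa(z,z)$ is the variance of $s(z-X)$ under the law proportional to $p(z-x)^2P^*(dx)$. The support of $P^*$ contains two points, so the hypothesis on $s$ gives $\kappa(z,z)>0$ for almost every $z$.

Fix $\epsilon\in(0,1/5)$. The positive constants $c_0,\dots,c_3$ below depend only on $\epsilon$ and the channel. Choose a compact subset of $\{z:\kappa(z,z)>0\}$ of $\beta$-measure at least $1-\epsilon$. Cover it by disjoint intervals $I_1,\dots,I_k$, short enough that $\kappa\ge c_0$ on each $I_l\times I_l$. If $y,z,y',z'$ lie in the same interval, then
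\[
\Big|\log\frac ab\Big|=\Big|\int_{y'}^y\!\int_{z'}^z\kappa\Big|\ge c_0|y-y'|\,|z-z'| .
\]
The intervals are bounded and $L=\log\cosh(\frac12\log\frac ab)$, so $L\ge c_1(y-y')^2(z-z')^2$ for such points.

Let $g(R)<\delta\le\epsilon^2$. By Fano's inequality, a sufficiently long code satisfies the hypothesis of Theorem~\ref{thm:recouple} with $\rho\le R+1$. Choose $B$ such that $\PP[|X|>B]\le\epsilon$ for all feasible inputs. For $|x|\le B$, the density of $W_x$ is uniformly bounded below on $\bigcup_lI_l$. Let $\bar z_l$ and $v_l$ be the mean and variance of $\nu$ conditioned on $I_l$, both taken to be zero if $\nu(I_l)=0$. Integrating out $Y$ and $Y'$ in \eqref{eq:d} gives
\begin{equation}\label{eq:var}
\E\Big[\mathbf 1_{\{|X|\le B\}}\sum_{l=1}^k\nu(I_l)^2v_l\Big]\le c_2\delta .
\end{equation}

Put $\eta=\sqrt{c_2k\delta}/\epsilon$ and $\mathcal E=\{\min_l|Z-\bar z_l|\le\eta\}$. The complement of $\mathcal E$ is covered by four events.
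\begin{enumerate}
\item $|X|>B$. This has probability at most $\epsilon$.
\item $Z\notin\bigcup_lI_l$. This has probability at most $2\epsilon$, by \eqref{eq:a} and Pinsker's inequality.
\item $Z\in I_l$ for some $l$ with $\nu(I_l)<\epsilon/k$. This has probability at most $\epsilon$.
\item $|X|\le B$, $Z\in I_l$ and $|Z-\bar z_l|>\eta$ for some $l$ with $\nu(I_l)\ge\epsilon/k$. By Chebyshev's inequality and \eqref{eq:var}, this has probability at most $c_2k\delta/(\epsilon\eta^2)=\epsilon$.
\end{enumerate}
Thus $\PP[\mathcal E]\ge1-5\epsilon$. If instead $Z$ is drawn from $W_X$ given $U$, then $\mathcal E$ has probability at most $2k\eta\|p\|_\infty$. By \eqref{eq:b} and data processing, provided $\delta$ is below a threshold independent of $R$,
\[
R+1\ge\rho\ge(1-5\epsilon)\log\frac1{2k\eta\|p\|_\infty}-\log2\ge\frac{1-5\epsilon}2\log\frac1\delta-c_3 .
\]
Since $g(R)\to0$, for large $R$ we may let $\delta\downarrow g(R)$. This gives
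\[
\limsup_{R\to\infty}\frac1R\log\frac1{g(R)}\le\frac2{1-5\epsilon},
\]
and $\epsilon$ is arbitrary.
\end{proof}

\begin{remark}
The last step uses a technique of Calmon, Polyanskiy and Wu \cite{CPW18}. For a single use of an additive noise channel, they combine the saddle-point inequality with concentration of a conditional law on a small ball to show that approaching capacity requires unbounded mutual information. Here the concentration is supplied by \eqref{eq:d}. Theorem~\ref{thm:gap} identifies the exponent of $g(R)$ but not its prefactor.
\end{remark}

\end{document}
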